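\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.75cm,right=2.75cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\newcommand{\la}{\lambda}
\newcommand{\na}{\nabla}
\newcommand{\e}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\ud}{\,\mathrm d}
\newcommand{\bw}{\beta_{\mathrm w}}
\newcommand{\bs}{\beta_{\mathrm s}}
\newcommand{\wto}{\rightharpoonup}

\title[Bose fluids with arbitrary competition in dimension two]{Bose fluids with critical growth in dimension two: arbitrary competition, coupling thresholds and phase separation}
\author{Claude}
\date{Autonomous unpublished manuscript}

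\begin{document}

\begin{abstract}
We consider the Bose--Einstein type system
\[
\begin{cases}
-\Delta u+\la_1u=\mu_1u(e^{u^2}-1)+\beta v(e^{uv}-1),\\
-\Delta v+\la_2v=\mu_2v(e^{v^2}-1)+\beta u(e^{uv}-1),
\end{cases}
\qquad u,v\in H^1_0(\Omega),
\]
in a bounded planar domain. We show that it has a positive ground state for every $\beta<0$; positive solutions were known only for $|\beta|$ small. For $\beta>0$ we obtain ground states outside an interval, and a nonexistence theorem shows that the endpoints of this interval are asymptotically sharp in large discs. As $\beta\to-\infty$, either the ground states segregate and produce a least energy nodal solution of a scalar equation, or one component concentrates at a point. Both alternatives occur.
\end{abstract}
\maketitle

\section{Introduction and main results}

This paper is devoted to the system
\begin{equation}\label{sys}
\begin{cases}
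-\Delta u+\la_1u=\mu_1u(e^{u^2}-1)+\beta v(e^{uv}-1)&\text{in }\Omega,\\
-\Delta v+\la_2v=\mu_2v(e^{v^2}-1)+\beta u(e^{uv}-1)&\text{in }\Omega,\\
u,v>0\ \text{ in }\Omega,\qquad u=v=0\ \text{ on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, $\Omega\subset\R^2$ is a smooth bounded domain, $\mu_1,\mu_2>0$, and $\la_1,\la_2>-\Lambda_1$, where $\Lambda_1$ is the first Dirichlet eigenvalue of $-\Delta$. The coupling is cooperative if $\beta>0$ and competitive if $\beta<0$. With $g(t)=e^t-1-t$, the right hand side is the gradient of
\[
H(u,v)=\frac{\mu_1}2g(u^2)+\frac{\mu_2}2g(v^2)+\beta g(uv).
\]
Writing $\|w\|_{\la_i}^2=\int_\Omega(|\na w|^2+\la_iw^2)$, the energy is
\[
I(u,v)=\tfrac12\|u\|_{\la_1}^2+\tfrac12\|v\|_{\la_2}^2-\int_\Omega H(u,v).
\]

System \eqref{sys} was proposed by Cassani, Tavares and Zhang \cite{CTZ} as a model for two Bose fluids with exponential contact interactions. They found positive ground states for $0<\beta<\beta_0$ and for $\beta\ge\bar\beta_0$, with certain constants $\beta_0,\bar\beta_0>0$. By perturbation, they also found a positive solution for $\beta<0$ close to zero. They left open the existence for general $\beta<0$, the behaviour as $\beta\to-\infty$, and nonexistence for intermediate $\beta>0$. We are not aware of later progress on these questions, and we address all three.

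For $i=1,2$, the scalar equation
\begin{equation}\label{scalar}
-\Delta w+\la_iw=\mu_iw(e^{w^2}-1),\qquad w\in H^1_0(\Omega),
\end{equation}
has a positive ground state $u_i$, with energy $E_i\in(0,2\pi)$; see \cite{FMR} and Section \ref{sec:limit}. We denote its functional by $J_i$ and its Nehari set by $\N_i$, and we put $E_*=\min\{E_1,E_2\}$.

\begin{definition}
A positive ground state is a solution of \eqref{sys} whose energy equals
\[
\ell_\beta:=\inf\{I(u,v):(u,v)\text{ solves \eqref{sys}}\}.
\]
\end{definition}

The ground states of \cite{CTZ} are of this kind. Let $\mathcal K_i$ be the set of positive solutions of the $i$-th equation \eqref{scalar} with $J_i\le E_1+E_2$. Define
\[
\kappa_j(w)=\inf_{\vp\in H^1_0(\Omega)\setminus\{0\}}\frac{\|\vp\|_{\la_j}^2}{\int_\Omega w^2\vp^2},
\qquad
d_\beta=\inf_{\substack{u,v\ge0\\ (u,v)\ne(0,0)}}\ \max_{t\ge0}I(tu,tv)\quad(\beta>0).
\]
The thresholds for weak and for strong cooperation are
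\[
\bw=\min\Big\{\inf_{\mathcal K_1}\kappa_2,\ \inf_{\mathcal K_2}\kappa_1\Big\},
\qquad
\bs=\inf\{\beta>0:d_\beta<E_*\}.
\]
We check in Lemma \ref{thresholds} that $\bw\ge\beta_0>0$ and $\bs<\bar\beta_0$. Our first result therefore covers all the values of $\beta$ treated in \cite{CTZ}.

\begin{theorem}\label{Th1}
System \eqref{sys} has a positive ground state for every
\[
\beta\in(-\infty,\bw)\cup(\bs,+\infty).
\]
In particular it has one for every $\beta<0$, and in that case $\ell_\beta<E_*+2\pi$.
\end{theorem}

The gap cannot be removed, and its endpoints are asymptotically optimal. No bound on the energy is assumed in the next statement.

\begin{theorem}\label{Th2}
Let $\la_1=\la_2=0$, $\mu_1<\mu_2$ and $\Omega=B_\rho(0)$. There is $K=K(\mu_1,\mu_2)>0$ such that, for all large $\rho$, system \eqref{sys} has no solution if
\[
\mu_1+K\rho^{-2}\le\beta\le\mu_2-K\rho^{-2}.
\]
Moreover, $\mu_1\le\bw\le\mu_1+K\rho^{-2}$ and $|\bs-\mu_2|\le K\rho^{-2}$.
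\end{theorem}

To describe strong competition, let $w_\pm=\max\{\pm w,0\}$ and consider
\begin{equation}\label{nodal}
-\Delta w+\la_1w_+-\la_2w_-=\mu_1w_+(e^{w_+^2}-1)-\mu_2w_-(e^{w_-^2}-1),\qquad w\in H^1_0(\Omega).
\end{equation}
Its functional is $\Psi(w)=J_1(w_+)+J_2(w_-)$. Set
\[
c_\infty=\inf\{J_1(u)+J_2(v):\ u\in\N_1,\ v\in\N_2,\ uv=0\}.
\]

\begin{theorem}\label{Th3}
We have $\lim_{\beta\to-\infty}\ell_\beta=c_\infty\le E_*+2\pi$. Let $(u_n,v_n)$ be positive ground states with $\beta=\beta_n\to-\infty$. Along a subsequence, one of the following holds.
\begin{itemize}
\item[(a)] \emph{Segregation.} $(u_n,v_n)\to(u,v)$ strongly in $H^1_0(\Omega)^2$, $u_nv_n\to0$ uniformly, and $\beta_n\int_\Omega g(u_nv_n)\to0$. The pair $(u,v)$ attains $c_\infty$, and $u-v$ is a least energy sign-changing solution of \eqref{nodal}.
\item[(b)] \emph{Concentration.} After possibly exchanging the two equations, $E_1\le E_2$, $c_\infty=E_1+2\pi$, and $u_n$ converges strongly to a ground state of the first equation \eqref{scalar}. Moreover $v_n\wto0$, and $|\na v_n|^2\ud x\to4\pi\delta_{x_0}$ weakly as measures, for some $x_0\in\overline\Omega$.
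\end{itemize}
\end{theorem}

One might expect (a) to hold always. This is false.

\begin{theorem}\label{Th4}
\begin{itemize}
\item[(i)] Assume that $E_1\le E_2$ and that some positive ground state $u_1$ satisfies
\begin{equation}\label{crit}
\min_{\partial\Omega}|\na u_1|^2<\mu_2.
\end{equation}
Then $c_\infty<E_*+2\pi$, so only \emph{(a)} occurs. These assumptions hold if $\mu_1$ is large and the other data are fixed.
\item[(ii)] Assume that $\la_2\ge0$ and that $\mu_2$ is small in terms of $\Omega,\la_1,\mu_1$. Then $E_1<E_2$, and $c_\infty=E_1+2\pi$ is not attained. Hence only \emph{(b)} occurs, and the second component concentrates.
\end{itemize}
\end{theorem}

\begin{remark}
We do not decide whether solutions exist for $\beta\in[\bw,\bs]$ in a general domain, and we do not locate the point $x_0$ in \emph{(b)}. Condition \eqref{crit} is only claimed to be sufficient.
\end{remark}

For power nonlinearities much more is known. Thresholds given by linearization at semitrivial solutions go back to Ambrosetti and Colorado \cite{AC}, and thresholds of the type $\bs$ were studied by Mandel \cite{Ma}. The identity that ends the proof of Theorem \ref{Th2} is the one used for the cubic system, see \cite{Si}. For phase separation of bounded solutions we refer to \cite{NTTV}. The closest counterparts of Theorems \ref{Th1} and \ref{Th3} are due to Chen and Zou \cite{CZ1,CZ2}, for the Sobolev critical system in dimension $N\ge4$. They obtain the same alternative as $\beta\to-\infty$, exclude concentration for $N\ge6$, and leave it undecided for $N=4,5$. Concerning \eqref{nodal}, Adimurthi and Yadava \cite{AY} showed that radial nodal solutions may fail to exist at Moser growth. Alves and Pereira \cite{AP} obtained least energy nodal solutions under a largeness assumption on the nonlinearity.

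The approach of \cite{CZ1,CZ2} relies on homogeneity, which is absent here. Moreover, for $\beta<-\sqrt{\mu_1\mu_2}$ the potential $H$ is unbounded from below along a narrow valley close to the diagonal. The Ambrosetti--Rabinowitz condition then fails, and even the boundedness of Palais--Smale sequences is unclear. Our main tool is Lemma \ref{field}, which replaces the radial field $(u,v)$ in that condition by a field with a component pointing out of the valley. This field has arbitrarily small Lipschitz constant, and it works uniformly as $\beta\to-\infty$. We combine it with a minimax over surfaces, using invariant sets of a descending flow in the spirit of \cite{LS}.

Section \ref{sec2} contains the variational setting and the compactness results. Theorem \ref{Th1} is proved in Sections \ref{sec3} and \ref{sec4}, and Theorems \ref{Th2}, \ref{Th3}, \ref{Th4} in Sections \ref{sec5}, \ref{sec6}, \ref{sec7}. We write $\|\cdot\|_p$ for Lebesgue norms. Integrals are over $\Omega$ unless indicated, and functions in $H^1_0(\Omega)$ are extended by zero.

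\section{Preliminaries and variational setting}\label{sec2}

\subsection{The energy functional}
Let $X=H^1_0(\Omega)^2$, with $\|U\|^2=\|u\|_{\la_1}^2+\|v\|_{\la_2}^2$ for $U=(u,v)$. From now on all nonlinear terms are evaluated at $U_+=(u_+,v_+)$. We put
\begin{gather*}
F_i(s)=\frac{\mu_i}2g(s_+^2),\qquad f_i=F_i',\qquad P_i(s)=sf_i(s),\\
G(U)=g(u_+v_+),\qquad Q(U)=u_+v_+g'(u_+v_+).
\end{gather*}
Thus $H=F_1(u)+F_2(v)+\beta G$ and $J_i(w)=\frac12\|w\|_{\la_i}^2-\int F_i(w)$. Comparing power series, and using the Cauchy--Schwarz inequality for the last bound, we get for $t\ge0$
\begin{equation}\label{elem}
2g(t)\le tg'(t)\le(t+2)g(t),\qquad Q\le u_+^2v_+^2e^{u_+v_+},\qquad Q^2\le\frac{P_1(u)P_2(v)}{\mu_1\mu_2}.
\end{equation}

Moser's inequality \cite{Mo} states that, for a universal constant $C_0$,
\begin{equation}\label{moser}
\int_{\{w\ne0\}}e^{4\pi w^2/\|\na w\|_2^2}\le C_0|\{w\ne0\}|,\qquad w\in H^1_0(\Omega)\setminus\{0\}.
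\end{equation}
Also, $e^{qw^2}\in L^1(\Omega)$ for every $q$. It follows in the usual way that $I\in C^1(X)$ with locally Lipschitz gradient, and that $|\int H(U)|+|\int U\cdot\na H(U)|\le C\|U\|^4$ near $0$. We fix $r_0>0$, independent of $\beta$, such that
\begin{equation}\label{r0}
\int P_i(w)\le\tfrac12\|w\|_{\la_i}^2\qquad\text{if }\|w\|_{\la_i}\le r_0.
\end{equation}
By \eqref{moser} and H\"older's inequality,
\begin{equation}\label{sub}
w_n\wto0,\quad\limsup\|\na w_n\|_2^2<4\pi\quad\Longrightarrow\quad\int P_i(w_n)\to0.
\end{equation}

We write $\na I=(I_u,I_v)\in X$ and
\[
p_1(U)=\langle I'(U),(u,0)\rangle=\|u\|_{\la_1}^2-\int P_1(u)-\beta\int Q(U),
\]
and we define $p_2$ symmetrically. Testing with $(u_-,v_-)$ shows that critical points of $I$ are nonnegative. They are smooth up to the boundary by elliptic regularity. Each component solves a linear equation with bounded coefficients, so it is either zero or positive. Hence the solutions of \eqref{sys} are the critical points with two nonzero components.

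The following is a local form of Lions' lemma \cite{Li}.

\begin{lemma}\label{lions}
Let $w_n\wto w$ in $H^1_0(\Omega)$ and $|\na w_n|^2\ud x\to\sigma$ weakly as measures. If $q>0$ and $q\sigma(\{x\})<4\pi$, then $e^{qw_n^2}$ is bounded in $L^1$ of a neighbourhood of $x$.
\end{lemma}

\begin{proof}
Take a cutoff $\vp$ equal to $1$ near $x$, with $q\int\vp^2\ud\sigma<4\pi$. Then $\limsup\|\na(\vp(w_n-w))\|_2^2\le\int\vp^2\ud\sigma$. Now use $w_n^2\le(1+\e)(w_n-w)^2+C_\e w^2$, H\"older's inequality and \eqref{moser}.
\end{proof}

\subsection{The limit problem}\label{sec:limit}
Let
\[
\N_i=\Big\{w\in H^1_0(\Omega)\setminus\{0\}:\ w\ge0,\ \|w\|_{\la_i}^2=\int P_i(w)\Big\}.
\]
We use the following known facts; see \cite[Theorem 1.3]{FMR} and \cite[Section 2.2]{CTZ}. For $w\ge0$, $w\ne0$, the function $t\mapsto J_i(tw)$ increases strictly up to a point $t_i(w)$ and then decreases strictly to $-\infty$. The number $t_i(w)$ depends continuously on $w$, and it is the only $t>0$ with $tw\in\N_i$. The level $E_i=\inf_{\N_i}J_i$ lies in $(0,2\pi)$ and is attained, and its minimizers are the positive ground states of \eqref{scalar}.

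On $\N_i$ we have $\|w\|_{\la_i}\ge r_0$, and $J_i$ coincides with
\begin{equation}\label{Phi}
\Phi_i(w):=\tfrac14\|w\|_{\la_i}^2+\int\big(\tfrac14P_i(w)-F_i(w)\big).
\end{equation}
The integrand in \eqref{Phi} is nonnegative and nondecreasing in $w$.

For a disc $B_\varrho(x_0)\subset\Omega$ and $L>1$, consider Moser's function
\[
m_L(x)=(2\pi L)^{-1/2}\min\Big\{L,\ \Big(\log\frac{\varrho}{|x-x_0|}\Big)_+\Big\}.
\]
It satisfies $\|\na m_L\|_2=1$ and $\|m_L\|_q\le C_qL^{-1/2}$ for $q<\infty$.

\begin{lemma}\label{moserfn}
As $L\to\infty$, we have $J_i(4m_L)\to-\infty$ and
\[
\max_{t\ge0}J_i(tm_L)\le2\pi-\frac{\pi\log L-C}{L}.
\]
Moreover, $c_\infty\le E_*+2\pi$.
\end{lemma}

\begin{proof}
For $t\in[0,4]$ write $t^2=4\pi(1+\tau/L)$. On the disc of radius $\varrho e^{-L}$ we have $t^2m_L^2=2L+2\tau$. Integrating $F_i(tm_L)$ over this disc only, we obtain
\[
J_i(tm_L)\le2\pi+\frac{2\pi\tau+C}L-\frac{\mu_i\pi\varrho^2}2e^{2\tau}.
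\]
Taking $t=4$ gives the first claim, and maximizing in $\tau$ gives the second.

For the last claim, let $E_1\le E_2$. Points have zero capacity, so $u_1$ is a limit in $H^1_0(\Omega)$ of functions $u\in\N_1$, each vanishing on a small disc. Pair $u$ with $t_2(m_L)m_L$, where $m_L$ is supported in that disc and $L$ is large.
\end{proof}

\subsection{A priori estimates}
Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Set $\chi_R(U)=\chi(|U_+|/R)$.

\begin{lemma}\label{field}
Let $b_0>\sqrt{\mu_1\mu_2}$ and $\e\in(0,1)$. For every large $R$ there is a $C^1$ field $Z:[0,\infty)^2\to\R^2$, vanishing near the origin, such that $|DZ|\le3\e$ and
\[
Z\cdot\na H\ge\chi_RH\qquad\text{for all }\beta\le-b_0.
\]
\end{lemma}

\begin{proof}
Write $b=-\beta$, $r^2=u^2+v^2$, $\omega=\log(\mu_1/\mu_2)$, and
\begin{gather*}
A=\frac{\mu_1}2e^{u^2},\qquad B=\frac{\mu_2}2e^{v^2},\qquad S=A+B,\\
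\xi=\frac{u^2-v^2}{r^2},\qquad T=\frac{A-B}{A+B}=\tanh\frac{u^2-v^2+\omega}2.
\end{gather*}
Define
\[
Z_0=\frac{(1-\e)(u,v)+2\e T\,(u,-v)}{r^2}.
\]
Since $|\na T|\le r$, we have $|Z_0|\le C/r$ and $|DZ_0|\le2\e+C/r^2$. Hence $Z=\chi_RZ_0$ satisfies $|DZ|\le3\e$ for large $R$. It remains to show that $Z_0\cdot\na H\ge H$ for large $r$, uniformly in $b\ge b_0$.

We have
\[
(u,v)\cdot\na H=P_1+P_2-2bQ,\qquad(u,-v)\cdot\na H=P_1-P_2.
\]
Moreover $P_1/r^2=(1+\xi)A+O(1)$ and $P_2/r^2=(1-\xi)B+O(1)$. Therefore
\[
\frac{P_1+P_2}{r^2}=S(1+\xi T)+O(1),\qquad\frac{P_1-P_2}{r^2}=S(T+\xi)+O(1).
\]
By \eqref{elem} and $2uv\le r^2$, we have $2Q/r^2\le(1+4/r^2)G$. Also $H\le S-bG$. Finally $\xi T\ge-|\omega|/r^2$, because $\xi T<0$ forces $|u^2-v^2|\le|\omega|$. Collecting these facts,
\begin{align*}
Z_0\cdot\na H-H&\ge S\big[\e(2T^2-1)+(1+\e)\xi T\big]+\Big(\e-\frac4{r^2}\Big)bG-C\\
&\ge S\Big[\e(2T^2-1)+\Big(\e-\frac4{r^2}\Big)\frac{b_0G}S-o(1)\Big].
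\end{align*}
Here $r^2\ge4/\e$, and $o(1)\to0$ as $r\to\infty$, independently of $b$.

\textbf{Case 1: $T^2\ge3/4$.} The last bracket is at least $\e/2-o(1)$.

\textbf{Case 2: $T^2\le3/4$.} Now $u^2-v^2$ is bounded, so $u-v=O(1/r)$ and $G=(1+o(1))e^{r^2/2}$. On the other hand,
\[
S\sqrt{1-T^2}=2\sqrt{AB}=\sqrt{\mu_1\mu_2}\,e^{r^2/2}.
\]
With $k=b_0/\sqrt{\mu_1\mu_2}>1$, the bracket equals
\[
\e\big(2T^2-1+k\sqrt{1-T^2}\big)-o(1)\ge\frac{\e(k-1)}2-o(1),
\]
because $2T^2-1+\sqrt{1-T^2}\ge0$ and $\sqrt{1-T^2}\ge1/2$.

In both cases the bracket is positive for large $r$.
\end{proof}

For $U\in X$ we have $Z(U_+)\in X$ and $\|Z(U_+)\|\le C\e\|U\|$. Testing $I'(U)$ with $Z(U_+)$ gives, for $\beta\le-b_0$ and $R\ge R_0(\e,b_0)$,
\begin{equation}\label{tail}
\int\chi_R(U)H(U)\le C\e\|U\|\big(\|U\|+\|I'(U)\|\big).
\end{equation}
The constant $C$ depends only on $\Omega,\la_1,\la_2$. Consequently
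\begin{equation}\label{key}
\begin{aligned}
I(U)\ge{}&\tfrac12\|U\|^2-C\e\|U\|\big(\|U\|+\|I'(U)\|\big)\\
&-\int(1-\chi_R(U))\big(F_1(u)+F_2(v)\big)+|\beta|\int(1-\chi_R(U))G(U).
\end{aligned}
\end{equation}

\begin{proposition}\label{compact}
Let $\beta\in\R$, $\sup_nI(U_n)<\infty$ and $I'(U_n)\to0$. Then $(U_n)$ is bounded. Along a subsequence, $U_n=(u_n,v_n)\wto U=(u,v)$ and the following hold.
\begin{itemize}
\item[(i)] $I'(U)=0$.
\item[(ii)] $I(U)+\frac12\lim\|\na(U_n-U)\|_2^2\le\lim I(U_n)$.
\item[(iii)] If $u=0$, then either $u_n\to0$ strongly or $\lim\|\na u_n\|_2^2\ge4\pi$. The same holds for $v$.
\item[(iv)] If $\lim I(U_n)<E_*+2\pi$ and neither $u_n$ nor $v_n$ tends strongly to $0$, then $U$ solves \eqref{sys}.
\end{itemize}
\end{proposition}

\begin{proof}
We pass to subsequences so that all the limits exist and $U_n\to U$ a.e.

\textbf{Step 1.} We prove boundedness and
\begin{equation}\label{usc}
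\limsup\int H(U_n)\le\int H(U),
\end{equation}
which gives (ii).

Let $\beta<-\sqrt{\mu_1\mu_2}$. Boundedness follows from \eqref{key} with $\e$ small, because $(1-\chi_R)(F_1+F_2)$ is a bounded function. By \eqref{tail} and dominated convergence,
\[
\limsup\int H(U_n)\le C\e+\int(1-\chi_R(U))H(U).
\]
Let $R\to\infty$ and then $\e\to0$.

Let $\beta\ge-\sqrt{\mu_1\mu_2}$. Then $H=\sum_{k\ge2}H_k$ with
\[
H_k=\frac{\mu_1u_+^{2k}+\mu_2v_+^{2k}+2\beta(u_+v_+)^k}{2\,k!}\ge0,
\]
and $U\cdot\na H=\sum2kH_k\ge4H$. Hence $I(U_n)-\frac14\langle I'(U_n),U_n\rangle\ge\frac14\|U_n\|^2$, and $(U_n)$ is bounded. So is $\int U_n\cdot\na H(U_n)$, whence $\int\sum_{k>K}H_k(U_n)\le C/K$. Each $\int H_k(U_n)$ converges to $\int H_k(U)$, and \eqref{usc} follows.

\textbf{Step 2.} Let $|\na U_n|^2\ud x\to\sigma$ and let $\Sigma=\{x:\sigma(\{x\})\ge1\}$, a finite set. By Lemma \ref{lions} with $q=4$, the sequence $\na H(U_n)$ is bounded in $L^2_{\rm loc}(\R^2\setminus\Sigma)$. Hence $U$ satisfies the equations weakly in $\Omega\setminus\Sigma$. Since $\Sigma$ has zero capacity and $\na H(U)\in L^2$, we get (i).

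\textbf{Step 3.} Suppose $u=0$ and $\lim\|\na u_n\|_2^2<4\pi$. By \eqref{sub}, $\|u_n\|_{\la_1}^2=\beta\int Q(U_n)+o(1)$. If $\beta\le0$, this gives $u_n\to0$. If $\beta>0$, then $\int P_2(v_n)\le\|v_n\|_{\la_2}^2+o(1)$ is bounded, so $\int Q(U_n)\to0$ by \eqref{elem}. This proves (iii).

In the situation of (iv), $U=0$ would give $\lim I(U_n)\ge4\pi$ by (ii) and (iii). If exactly one component of $U$ vanished, the other would lie in its Nehari set, and we would get $\lim I(U_n)\ge E_*+2\pi$. Both are excluded.
\end{proof}

\subsection{Bounds for $\bw$ and $\bs$}

\begin{lemma}\label{thresholds}
We have $\bw\ge\beta_0$ and $\bs<\bar\beta_0$. If $\la_1=\la_2$, then $\bw\ge\min\{\mu_1,\mu_2\}$. If $E_i\le E_j$, where $\{i,j\}=\{1,2\}$, then $\bs\le\kappa_j(u_i)$.
\end{lemma}

\begin{proof}
Let $w\in\mathcal K_i$ and $j\ne i$. Then $\mu_i\|w\|_4^4\le\|w\|_{\la_i}^2\le4(E_1+E_2)$. With $\mathcal S_4=\inf\|\na\vp\|_2^2/\|\vp\|_4^2$, H\"older's inequality gives
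\[
\kappa_j(w)\ge\frac{\mathcal S_4}2\min\Big\{1,\frac{\la_j+\Lambda_1}{\Lambda_1}\Big\}\sqrt{\frac{\mu_i}{E_1+E_2}}.
\]
These two numbers are the constants $\beta_3,\beta_4$ of \cite{CTZ}, and $\beta_0\le\min\{\beta_3,\beta_4\}$ by definition. If $\la_1=\la_2$, then $w>0$ is a first eigenfunction of $-\Delta+\la_j-\mu_i(e^{w^2}-1)$. Hence $\|\vp\|_{\la_j}^2\ge\mu_i\int w^2\vp^2$ for all $\vp$, that is, $\kappa_j(w)\ge\mu_i$.

The level $d_\beta$ is nonincreasing and upper semicontinuous in $\beta$. By \cite[Lemma 4.1]{CTZ}, $d_{\bar\beta_0}<E_*$. Hence $\bs<\bar\beta_0$.

Finally, let $E_1\le E_2$ and $\beta>\kappa_2(u_1)$. Choose $\vp\ge0$ and $t_0<1$ with $\|\vp\|_{\la_2}^2<\beta t_0^2\int u_1^2\vp^2$. Then
\[
I(tu_1,t\e\vp)\le J_1(tu_1)+\frac{t^2\e^2}2\Big(\|\vp\|_{\la_2}^2-\beta t^2\int u_1^2\vp^2\Big).
\]
The right hand side is less than $E_1$ for $t\ge t_0$, and also for $t\le t_0$ if $\e$ is small. So $d_\beta<E_*$.
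\end{proof}

\section{The case $\beta<\bw$ (competition and weak cooperation)}\label{sec3}

\subsection{A minimax value}
Let $D=[0,1]^2$ and $\partial_+D=\{(s,t)\in D:\max\{s,t\}=1\}$.

\begin{lemma}\label{link}
Let $\phi:D\to[0,\infty)^2$ be continuous, with $\phi_1(0,t)=0$, $\phi_2(s,0)=0$, and $\max\{\phi_1,\phi_2\}>1$ on $\partial_+D$. Then $\phi$ takes the value $(1,1)$.
\end{lemma}

\begin{proof}
The points $(1,0)$ and $(0,1)$ split $\partial D$ into $\partial_+D$ and a second arc. Their images lie on opposite sides of the diagonal. The image of $\partial_+D$ avoids $\{(a,a):a\le1\}$, and the image of the second arc avoids $\{(a,a):a\ge1\}$. Hence $\phi|_{\partial D}$ winds once around $(1,1)$.
\end{proof}

Define
\[
\Gamma=\{h\in C(D,X):\ h_1(0,t)=0,\ h_2(s,0)=0,\ I\circ h<0\text{ on }\partial_+D\}
\]
and $\bar c_\beta=\inf_{h\in\Gamma}\max_DI\circ h$. Choose $r_1\in(0,r_0]$ such that $I(U)\ge\frac14\|U\|^2$ whenever $\|u\|_{\la_1},\|v\|_{\la_2}\le r_1$. For $0<\delta<r_1/2$ let
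\[
Y_\delta=\{U\in X:\|u\|_{\la_1}\ge\delta,\ \|v\|_{\la_2}\ge\delta\},\qquad c_{\beta,\delta}=\inf_{h\in\Gamma}\ \max_{h(D)\cap Y_\delta}I.
\]
Lemma \ref{link}, applied to $r_1^{-1}(\|h_1\|_{\la_1},\|h_2\|_{\la_2})$, gives
\begin{equation}\label{lowerc}
r_1^2/2\le c_{\beta,\delta}\le\bar c_\beta.
\end{equation}

\subsection{Estimate of the level}

\begin{lemma}\label{level}
For every $\beta\in\R$ we have $\Gamma\neq\emptyset$, $\bar c_\beta\le c_\infty$ and $\bar c_\beta<E_*+2\pi$. If $\beta\ge0$, then $\bar c_\beta\le E_1+E_2$.
\end{lemma}

\begin{proof}
Let $u\in\N_1$, $v\in\N_2$, and suppose that $uv=0$ or $\beta\ge0$. For $M$ large, $h(s,t)=(Msu,Mtv)$ belongs to $\Gamma$, and $I\circ h\le J_1(u)+J_2(v)$. This gives $\bar c_\beta\le c_\infty$. For $\beta\ge0$ it also gives $\bar c_\beta\le E_1+E_2<E_*+2\pi$.

Now let $\beta<0$ and, say, $E_1\le E_2$. Fix $M$ with $J_1(Mu_1)<-2\pi-1$, and take $h(s,t)=(Msu_1,4tm_L)$. Since $u_1$ is bounded,
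\[
\int G(h(s,t))\le C\int m_L^2e^{Cm_L}\le C\|m_L\|_4^2\,\|e^{Cm_L}\|_2\le\frac CL.
\]
By Lemma \ref{moserfn}, for $L$ large we have $h\in\Gamma$ and
\[
\max_DI\circ h\le E_1+2\pi-\frac{\pi\log L-C(1+|\beta|)}L<E_1+2\pi.\qedhere
\]
\end{proof}

\subsection{Palais--Smale sequences away from the semitrivial pairs}

\begin{lemma}\label{stable}
Let $0<\beta<\bw$. There is no sequence $U_n=(u_n,v_n)$ such that
\[
0\ne v_n\to0,\qquad I_u(U_n)\to0,\qquad p_2(U_n)\le0,\qquad\limsup I(U_n)\le E_1+E_2.
\]
The same is true with the roles of the components exchanged.
\end{lemma}

\begin{proof}
Suppose that such a sequence exists. Since $\frac14tg'(t)-g(t)\ge-Ct^2$ for $t\ge0$,
\[
I(U_n)-\tfrac14p_1(U_n)\ge\big(\tfrac14-C\|v_n\|_{\la_2}^2\big)\|u_n\|_{\la_1}^2+J_2(v_n).
\]
Hence $(u_n)$ is bounded. From $uv\le\e u^2+v^2/(4\e)$ and \eqref{moser}, we get $e^{(u_n)_+(v_n)_+}\to1$ in every $L^q$, $q<\infty$. So the coupling terms in $I$ and $I_u$ tend to zero, and Proposition \ref{compact} applies to $(u_n,0)$. Along a subsequence, $u_n\wto u\in\mathcal K_1\cup\{0\}$.

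We may assume that $\vp_n=(v_n)_+/\|v_n\|_{\la_2}\wto\vp$, with $\|\vp\|_{\la_2}\le1$. Divide $p_2(U_n)\le0$ by $\|v_n\|_{\la_2}^2$ and use \eqref{elem}:
\[
1\le o(1)+\beta\int(u_n)_+^2\vp_n^2e^{(u_n)_+(v_n)_+}\to\beta\int u^2\vp^2.
\]
Thus $u\in\mathcal K_1$ and $\kappa_2(u)\le\beta$, which contradicts $\beta<\bw$.
\end{proof}

\begin{proposition}\label{PS}
Let $\beta<\bw$. For $\delta$ small there is a sequence $U_n\in Y_\delta$ with $I(U_n)\to c_{\beta,\delta}$ and $I'(U_n)\to0$.
\end{proposition}

\begin{proof}
Let $\theta:\R\to[0,1]$ be smooth, supported in $(\delta/2,2\delta)$ and equal to $1$ near $\delta$. Define the locally Lipschitz field $W=(W_1,W_2)$ by
\[
W_1=I_u+\theta(\|u\|_{\la_1})\,(p_1)_-\frac u{\|u\|_{\la_1}^2},\qquad
W_2=I_v+\theta(\|v\|_{\la_2})\,(p_2)_-\frac v{\|v\|_{\la_2}^2}.
\]
We obtain $W_1$ from $I_u$ by multiplying its component along $u$ by a factor in $[0,1]$, and similarly for $W_2$. Hence $\langle\na I,W\rangle\ge\|W\|^2$.

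\textbf{Step 1.} The flow $\dot U=-W/(1+\|W\|)$ is global and does not increase $I$. It preserves $\{u=0\}$ and $\{v=0\}$, so it maps $\Gamma$ into $\Gamma$. When $\|u\|_{\la_1}$ is near $\delta$, we have $\langle W_1,u\rangle_{\la_1}=(p_1)_+\ge0$, and the same holds for $v$. Therefore $X\setminus Y_\delta$ is forward invariant.

Write $c=c_{\beta,\delta}$. Suppose that $\|W\|\ge\eta$ on $Y_\delta\cap\{|I-c|\le\eta\}$ for some $\eta>0$. Take $h\in\Gamma$ with $I<c+\eta$ on $h(D)\cap Y_\delta$, and deform it for a time $2(1+\eta)/\eta$. A trajectory that ends in $Y_\delta$ lies in $Y_\delta$ throughout, so it ends in $\{I\le c-\eta\}$. This contradicts the definition of $c$. Hence there are $U_n\in Y_\delta$ with $I(U_n)\to c$ and $W(U_n)\to0$.

\textbf{Step 2.} We claim that $W(U_n)=\na I(U_n)$ for large $n$, if $\delta$ is small. For $\beta\le0$, \eqref{r0} shows that $W=\na I$ everywhere.

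Let $\beta>0$ and suppose that the claim fails along $\delta_k\to0$. By \eqref{lowerc} and Lemma \ref{level}, we find $U_k\in Y_{\delta_k}$ with
\[
r_1^2/4\le I(U_k)\le E_1+E_2+1/k,\qquad\|W(U_k)\|\le1/k,
\]
and, say, $\|v_k\|_{\la_2}<2\delta_k$ and $p_2(U_k)<0$. The lower bound on $I(U_k)$ keeps $u_k$ away from $0$. Hence $I_u(U_k)=W_1(U_k)\to0$, which contradicts Lemma \ref{stable}.
\end{proof}

\subsection{Proof of Theorem \ref{Th1} for $\beta<\bw$}
By Proposition \ref{PS}, Lemma \ref{level} and Proposition \ref{compact}, system \eqref{sys} has a solution with energy at most $\bar c_\beta$. Thus
\begin{equation}\label{ell}
\ell_\beta\le\bar c_\beta<E_*+2\pi.
\end{equation}
Let $U_n$ be solutions of \eqref{sys} with $I(U_n)\to\ell_\beta$. Both components stay away from $0$: this follows from \eqref{r0} if $\beta\le0$, and from Lemmas \ref{level} and \ref{stable} if $\beta>0$. By Proposition \ref{compact}, a subsequence converges weakly to a solution $U$ of \eqref{sys} with $I(U)\le\ell_\beta$. It is a positive ground state.\qed

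\section{The case $\beta>\bs$ (strong cooperation)}\label{sec4}

Here we follow \cite[Section 4]{CTZ}. We have $d_\beta<E_*<2\pi$. Consider any sequence with
\begin{equation}\label{mp}
I'(U_n)\to0,\qquad\limsup I(U_n)\le d_\beta,\qquad\liminf\|U_n\|>0,
\end{equation}
and let $U$ be the weak limit given by Proposition \ref{compact}. Since $I(U)<E_*$, it is impossible that exactly one component of $U$ vanishes. If $U=0$, then (ii) gives $\lim\|\na U_n\|_2^2<4\pi$, and (iii) gives $U_n\to0$, which is excluded. Hence $U$ solves \eqref{sys}.

The mountain pass theorem provides a Palais--Smale sequence at a level in $(0,d_\beta]$, and it satisfies \eqref{mp}. So $\ell_\beta\le d_\beta$. Since $0$ is an isolated critical point, a minimizing sequence for $\ell_\beta$ also satisfies \eqref{mp}. Its weak limit is a positive ground state. This completes the proof of Theorem \ref{Th1}.\qed

\section{The case of intermediate $\beta>0$: proof of Theorem \ref{Th2}}\label{sec5}

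In this section $\la_1=\la_2=0$, $\mu_1<\mu_2$ and $\Omega=B_\rho(0)$. Constants depend only on $\mu_1,\mu_2$.

\subsection{An a priori bound}

\begin{lemma}\label{apriori}
If $\rho$ is large and $0\le\beta\le\mu_2$, then every radial critical point $U$ of $I$ satisfies $\|U\|_\infty\le C/\rho$.
\end{lemma}

\begin{proof}
Put $L(r)=\log(\rho/r)$, $N=\max\{u,v\}$, and
\[
m(r)=-rU'(r)=\int_0^r\na H(U)\,s\ud s,\qquad h(r)=\int_0^rH(U)\,s\ud s.
\]
The components of $m$ are nonnegative and nondecreasing. Hence $U(r)\ge L(r)m(r)$ componentwise. Since $u$ is nonincreasing, $m_1(r)\ge\frac12r^2f_1(u(r))$, and similarly for $v$. Therefore
\begin{equation}\label{pointwise}
e^{N^2}-1\le\frac2{\mu_1r^2L}=\frac{2e^{2L}}{\mu_1\rho^2L}.
\end{equation}
Let $r_*=\rho e^{-4}$. For $\rho$ large and $r\le r_*$, this gives $e^{N^2}\le1+e^{2L-8}$, and so $N^2\le2L-7$.

Differentiation gives the Pohozaev identity
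\begin{equation}\label{poho}
\tfrac12|m|^2+r^2H=2h.
\end{equation}
It also shows that the function $\Theta=L(\frac12|m|^2+r^2H)-\frac12m\cdot U$ satisfies
\[
\Theta(0^+)=0,\qquad\Theta'=r\big[(2L-1)H-\tfrac12U\cdot\na H\big].
\]
By \eqref{elem}, $\frac12U\cdot\na H\le(N^2+2)H$. Hence $\Theta'\ge4rH$ and $\Theta\ge4h$ on $(0,r_*]$. On the other hand, $L|m|^2\le m\cdot U$ gives $\Theta\le Lr^2H=Lrh'$. Thus $Lrh'\ge4h$, which means that $L^4h$ is nondecreasing on $(0,r_*]$.

By \eqref{pointwise}, $N(r_*)\le C/\rho$. Then $|m(r_*)|\le C/\rho$, and $h(r_*)\le C/\rho^2$ by \eqref{poho}. It follows that $|m|^2\le4h\le C\rho^{-2}L^{-4}$ on $(0,r_*]$. Finally,
\[
N(0)\le N(r_*)+\int_0^{r_*}|m|\frac{\ud r}r\le\frac C\rho+\frac C\rho\int_4^\infty\frac{\ud L}{L^2}\le\frac C\rho.\qedhere
\]
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{Th2}}
By Troy's theorem \cite{Tr}, positive classical Dirichlet solutions in a ball of a system $-\Delta U=\mathbf f(U)$ are radial, provided $\mathbf f\in C^1$ and $\partial_j\mathbf f_i\ge0$ for $i\ne j$. So Lemma \ref{apriori} applies to every solution of \eqref{sys} with $0\le\beta\le\mu_2$, and also to $(0,u_2)$.

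Multiply the first equation by $v$ and the second by $u$, subtract, and integrate:
\begin{align*}
0&=\int uv\Big[\mu_1(e^{u^2}-1)-\mu_2(e^{v^2}-1)+\beta(v^2-u^2)\frac{e^{uv}-1}{uv}\Big]\\
&=\int uv\Big[(\mu_1-\beta)u^2+(\beta-\mu_2)v^2+O(\rho^{-2})(u^2+v^2)\Big].
\end{align*}
If $K$ is large and $\mu_1+K\rho^{-2}\le\beta\le\mu_2-K\rho^{-2}$, the integrand is negative. Hence there is no solution.

By Theorem \ref{Th1}, it follows that $\bw\le\mu_1+K\rho^{-2}$ and $\bs\ge\mu_2-K\rho^{-2}$. Since $E_2\le E_1$, Lemma \ref{thresholds} gives $\bw\ge\mu_1$ and
\[
\bs\le\kappa_1(u_2)\le\frac{\|\na u_2\|_2^2}{\|u_2\|_4^4}\le\mu_2e^{\|u_2\|_\infty^2}\le\mu_2+C\rho^{-2}.
\]
Enlarging $K$ if necessary, we are done.\qed

\section{The case $\beta\to-\infty$ (strong competition): proof of Theorem \ref{Th3}}\label{sec6}

\subsection{The nodal level}

\begin{lemma}\label{nodallink}
Let $k\in C(D,H^1_0(\Omega))$ satisfy $k(0,t)\le0$, $k(s,0)\ge0$, and $\Psi\circ k<0$ on $\partial_+D$. Then $\max_D\Psi\circ k\ge c_\infty$. Moreover, if $(u,v)$ attains $c_\infty$, then $u-v$ is a least energy sign-changing solution of \eqref{nodal}.
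\end{lemma}

\begin{proof}
For $w\ge0$ put $\alpha_i(w)=1/t_i(w)$, with $\alpha_i(0)=0$. This function is continuous, since $\alpha_i(w)\le\|w\|_{\la_i}/r_0$. Also, $J_i(w)<0$ implies $\alpha_i(w)>1$. Lemma \ref{link}, applied to $(\alpha_1(k_+),\alpha_2(k_-))$, gives a point where $k_+\in\N_1$ and $k_-\in\N_2$. This proves the first claim.

The second claim follows by a standard deformation, cf.\ \cite{BWW}. For $M$ large, $k(s,t)=M(su-tv)$ is admissible, and $\Psi\circ k$ reaches its maximum $c_\infty$ only at $(1/M,1/M)$. Suppose that $\langle\Psi'(u-v),\vp\rangle<0$ for some $\vp$. Let $\zeta\ge0$ be a bump function concentrated near that point. For small $\e>0$, the map $k+\e\zeta\vp$ is admissible and $\max\Psi(k+\e\zeta\vp)<c_\infty$, a contradiction. So $u-v$ solves \eqref{nodal}. Every sign-changing solution $w$ has $w_+\in\N_1$ and $w_-\in\N_2$, hence $\Psi(w)\ge c_\infty$.
\end{proof}

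\subsection{Conclusion of the proof of Theorem \ref{Th3}}
Let $b_n=-\beta_n$, $U_n=(u_n,v_n)$, $G_n=G(U_n)$ and $Q_n=Q(U_n)$. By \eqref{ell} and Lemmas \ref{level} and \ref{moserfn},
\[
\ell_{\beta_n}\le c_\infty\le E_*+2\pi.
\]
By \eqref{key}, $(U_n)$ is bounded in $X$, and for each large $R$
\begin{equation}\label{bG}
b_n\int(1-\chi_R(U_n))G_n\le C_R.
\end{equation}
Along a subsequence, $U_n\to U=(u,v)$ weakly and a.e., $\ell_{\beta_n}\to\ell\le c_\infty$, and
\[
|\na u_n|^2\ud x\to\sigma_1,\qquad|\na v_n|^2\ud x\to\sigma_2
\]
weakly as measures on $\overline\Omega$. By \eqref{bG} and Fatou's lemma, $uv=0$. Put $\sigma=\sigma_1+\sigma_2$ and $\Sigma=\{x:\sigma(\{x\})\ge1\}$.

\textbf{Step 1. Local bounds.} Since $\beta_n<0$, the extension of $u_n$ by zero satisfies $-\Delta u_n\le|\la_1|u_n+f_1(u_n)$ in $\mathcal D'(\R^2)$. By Lemma \ref{lions}, the right hand side is bounded in $L^2_{\rm loc}(\R^2\setminus\Sigma)$. The same is true for $v_n$. The local estimate for subsolutions then bounds $U_n$ in $L^\infty_{\rm loc}(\R^2\setminus\Sigma)$. By \eqref{bG}, $b_nG_n$ is bounded in $L^1_{\rm loc}(\R^2\setminus\Sigma)$.

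Passing to the limit, and using that $\Sigma$ has zero capacity, we get $-\Delta u+\la_1u\le f_1(u)$ weakly in $\Omega$. Hence $u\in L^\infty(\Omega)$ and $\|u\|_{\la_1}^2\le\int P_1(u)$. In particular $t_1(u)\le1$ if $u\ne0$. The same holds for $v$.

\textbf{Step 2. $u_nv_n\to0$ locally uniformly in $\R^2\setminus\Sigma$.} Otherwise there are $\eta>0$ and $x_n\to x\notin\Sigma$ with $u_n(x_n),v_n(x_n)\ge\eta$. Near $x$ we have $-\Delta u_n\le C$ and $-\Delta v_n\le C$. So, for some fixed small $\varrho$ and all $r\le\varrho$, the means of $u_n$ and $v_n$ on $\partial B_r(x_n)$ are at least $3\eta/4$.

On each such circle, either both functions are everywhere at least $\eta/2$, or one of them oscillates by at least $\eta/4$. In the first case $\int_{\partial B_r(x_n)}b_nG_n\ge cb_nr$. In the second, $\int_{\partial B_r(x_n)}|\na U_n|^2\ge c/r$. Therefore
\[
C\ge\int_{B_\varrho(x_n)}\big(|\na U_n|^2+b_nG_n\big)\ge c\int_0^\varrho\min\{b_nr,1/r\}\ud r\to\infty,
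\]
a contradiction.

By \eqref{elem}, $0\le Q_n-2G_n\le u_nv_nG_n$. Hence $b_n(Q_n-2G_n)\to0$ in $L^1_{\rm loc}(\R^2\setminus\Sigma)$.

\textbf{Step 3. A lower bound for $\ell$.} Let $\vp$ be smooth, $0\le\vp\le1$, with $\vp=0$ near $\Sigma$. Test the system with $\vp U_n$. By Steps 1 and 2,
\begin{align*}
4\lim b_n\int\vp G_n={}&\int\vp\big(P_1(u)+P_2(v)-\la_1u^2-\la_2v^2\big)\\
&-\int\vp\ud\sigma-\int(u\na u+v\na v)\cdot\na\vp.
\end{align*}
For $R$ large we have $1-\chi_R(U_n)\ge\vp$ for all $n$. We can therefore insert this identity in \eqref{key}, and let $n\to\infty$, $R\to\infty$, $\e\to0$ in this order.

Next let $\vp$ tend to the indicator of $\R^2\setminus\Sigma$, with $\|\na\vp\|_2$ bounded and $\na\vp$ supported in shrinking discs. The term containing $\na\vp$ tends to zero, because $U$ is bounded. With the notation \eqref{Phi}, we obtain
\begin{equation}\label{split}
c_\infty\ge\ell\ge\Phi_1(u)+\Phi_2(v)+\tfrac12\sigma(\Sigma)+\tfrac14\Big[\sigma(\overline\Omega\setminus\Sigma)-\|\na U\|_2^2\Big].
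\end{equation}
The bracket is nonnegative, since $\sigma\ge|\na U|^2\ud x$. If $u\ne0$, then by Step 1
\begin{equation}\label{mono}
\Phi_1(u)\ge\Phi_1(t_1(u)u)=J_1(t_1(u)u)\ge E_1,
\end{equation}
and the first inequality is strict unless $u\in\N_1$. The same holds for $v$.

\textbf{Step 4. The alternative.} If $v=0$, then $\sigma_2$ has an atom of mass at least $4\pi$. Indeed, otherwise Lemma \ref{lions} and a finite covering bound $e^{qv_n^2}$ in $L^1(\Omega)$ for some $q>1$. Then $\|v_n\|_{\la_2}^2\le\int P_2(v_n)\to0$, whereas $\|v_n\|_{\la_2}\ge r_0$ by \eqref{r0}. The same holds for $u$. So $U=0$ would give $c_\infty\ge4\pi$ in \eqref{split}, which is false.

\emph{Case 1: $u\ne0$ and $v\ne0$.} The pair $(t_1(u)u,t_2(v)v)$ competes for $c_\infty$. By \eqref{split} and \eqref{mono}, we get $\ell=c_\infty$, $u\in\N_1$, $v\in\N_2$, $\Sigma=\emptyset$ and $\sigma=|\na U|^2\ud x$. Thus $U_n\to U$ strongly, $(u,v)$ attains $c_\infty$, and
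\[
b_n\int G_n=\ell_{\beta_n}-J_1(u_n)-J_2(v_n)\to0.
\]
Together with Step 2 and Lemma \ref{nodallink}, this is (a).

\emph{Case 2: exactly one component vanishes, say $v$.} Now \eqref{split} gives $E_*+2\pi\ge c_\infty\ge\ell\ge E_1+2\pi$, so equality holds throughout. Hence $u\in\N_1$, $J_1(u)=E_1=E_*$, $\sigma_1=|\na u|^2\ud x$ and $\sigma_2=4\pi\delta_{x_0}$. This is (b).

In both cases $\ell=c_\infty$. As the sequence $\beta_n$ was arbitrary, $\ell_\beta\to c_\infty$.\qed

\section{Segregation versus concentration: proof of Theorem \ref{Th4}}\label{sec7}

\subsection{Proof of (i)}
We subtract a bubble from $u_1$, as in Cerami, Solimini and Struwe \cite{CSS}. The bubble has the Carleson--Chang profile \cite{CC}, and its distance from $\partial\Omega$ is proportional to the inverse of its height.

Let $x_0\in\partial\Omega$ satisfy $a^2<\mu_2$, where $a=|\na u_1(x_0)|$. By Hopf's lemma, $a>0$. Let $\nu$ be the inner normal at $x_0$, and let $B\subset\Omega$ be a disc tangent to $\partial\Omega$ at $x_0$. For $\gamma\to\infty$ put
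\[
d=\frac1{a\gamma},\qquad p=x_0+d\nu,\qquad\eta=e^{-\gamma^2/2}.
\]
Let $\psi$ be a conformal map of $B$ onto the unit disc with $\psi(p)=0$. Then $|\psi'(p)|^{-1}=2d(1+o(1))$. Define
\[
V=\frac1\gamma\log\frac{1+\eta^2}{\eta^2+|\psi|^2}\ \text{ in }B,\qquad V=0\ \text{ elsewhere}.
\]
Conformal invariance gives $\|\na V\|_2^2=4\pi(1-\gamma^{-2})+O(\eta^2)$.

Let $\mathcal G=-\frac1{2\pi}\log|\psi|$ be the Green function of $B$ with pole $p$. Then $0\le V\le4\pi\mathcal G/\gamma$. Since $\|\mathcal G\|_1\le Cd$ and $\|\mathcal G\|_4\le C$, we get
\[
\|V\|_1\le C\gamma^{-2},\qquad\|V\|_2^2=o(\gamma^{-2}).
\]

Fix $M$ with $J_1(Mu_1)<-8\pi-1$, and let $w=su_1-tV$ for $(s,t)\in[0,M]\times[0,2]$. We use three facts:
\[
\langle u_1,V\rangle_{\la_1}=\int f_1(u_1)V,\qquad w_-\le tV,\qquad F_1(w)\ge F_1(su_1)-tf_1(su_1)V.
\]
The last one follows from convexity. Together with $|f_1(su_1)-sf_1(u_1)|\le C|s-1|$, they give, uniformly in $(s,t)$,
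\begin{equation}\label{exp1}
\Psi(w)\le J_1(su_1)+\frac{C|s-1|}{\gamma^2}+2\pi t^2\Big(1-\frac1{\gamma^2}\Big)-\int F_2(w_-)+o(\gamma^{-2}).
\end{equation}

Fix $R$ such that $k:=\dfrac{\mu_2}{a^2}\dfrac{R^2}{1+R^2}>1$. On the set $\{|\psi|\le R\eta\}$ use the variable $y=\psi/\eta$. There
\[
\ud x=4d^2\eta^2(1+o(1))\ud y,\qquad u_1=\frac{1+o(1)}\gamma,\qquad V=\gamma-\frac{\log(1+|y|^2)}\gamma+O(\eta^2).
\]
Hence, uniformly for $t\ge1/2$, we have $w_-^2=t^2\gamma^2-2t^2\log(1+|y|^2)-2st+o(1)$ on this set. With $\tau=(t^2-1)\gamma^2$, it follows that
\begin{equation}\label{exp2}
\int F_2(w_-)\ge(1+o(1))\frac{2\mu_2}{a^2\gamma^2}\,e^{\tau-2st}\int_{|y|\le R}\frac{\ud y}{(1+|y|^2)^{2t^2}}.
\end{equation}
For $\gamma$ large, \eqref{exp1} and \eqref{exp2} show that $\Psi(w)<0$ if $s=M$ or $t=2$. By Lemma \ref{nodallink}, $c_\infty\le\max_{s,t}\Psi(w)$.

Suppose that $c_\infty\ge E_1+2\pi$, and let $(s,t)=(s_\gamma,t_\gamma)$ be a maximum point. By \eqref{exp1} and \eqref{exp2}, $\limsup t_\gamma\le1$. Then \eqref{exp1} forces $s_\gamma\to1$ and $t_\gamma\to1$. The last integral in \eqref{exp2} therefore tends to $\pi R^2/(1+R^2)$, and
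\[
0\le\frac{\gamma^2}{2\pi}\big(\Psi(w)-E_1-2\pi\big)\le\tau-1-(k+o(1))e^{\tau-2}+o(1)\le-\log k+o(1).
\]
This is absurd. So $c_\infty<E_1+2\pi=E_*+2\pi$, which excludes (b).

Finally, let $\mu_1\to\infty$ with the other data fixed. Since $F_1(s)\ge\mu_1s_+^4/4$, we have $\|u_1\|_{\la_1}^2\le4E_1\le C/\mu_1$. By \eqref{moser}, $\|f_1(u_1)\|_3\le C\mu_1\|u_1\|_{\la_1}^3\to0$. So $u_1\to0$ in $C^1(\overline\Omega)$, and both $E_1\le E_2$ and \eqref{crit} hold eventually.\qed

\subsection{Proof of (ii)}
We first show that the energy needed to make room for a second component is at least proportional to the area it occupies.

\begin{lemma}\label{area}
There is $c_1=c_1(\Omega,\la_1,\mu_1)>0$ such that
\[
J_1(u)\ge E_1+c_1|\{x\in\Omega:u(x)=0\}|\qquad\text{for all }u\in\N_1.
\]
\end{lemma}

\begin{proof}
Suppose not. Then there are $w_n\in\N_1$ with $J_1(w_n)-E_1<|A_n|/n$, where $A_n=\{x\in\Omega:w_n(x)=0\}$. By \eqref{Phi}, $\|w_n\|_{\la_1}^2=\int P_1(w_n)$ is bounded. We may assume that $w_n\to w$ weakly and a.e.

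If $w=0$, then $\int F_1(w_n)\to0$, because $F_1/P_1\to0$ at infinity. So $\|\na w_n\|_2^2\to2E_1<4\pi$, and \eqref{sub} contradicts $\|w_n\|_{\la_1}\ge r_0$. Hence $w\ne0$.

Let $z_n,y_n\in H^1_0(\Omega)$ solve
\[
-\Delta z_n+\la_1z_n=f_1(w_n),\qquad-\Delta y_n+\la_1y_n=\min\{f_1(w_n),1\}.
\]
The maximum principle holds since $\la_1>-\Lambda_1$, so $z_n\ge y_n$. Moreover, $y_n$ converges in $C^1(\overline\Omega)$ to the solution with datum $\min\{f_1(w),1\}\ne0$. By Hopf's lemma, $z_n\ge c\operatorname{dist}(\cdot,\partial\Omega)$ for large $n$. Hardy's inequality now gives
\begin{equation}\label{hardy}
\|z_n-w_n\|_{\la_1}^2\ge c\int_{A_n}\frac{z_n^2}{\operatorname{dist}(x,\partial\Omega)^2}\ge c|A_n|.
\end{equation}

Consider the quadratic form $q_n(\vp)=\|\vp\|_{\la_1}^2-\mu_1\int(e^{w_n^2}-1)\vp^2$. We have $q_n(w_n)=0$. Since $g$ is convex,
\[
J_1(\vp)\le J_1(w_n)+\tfrac12q_n(\vp)\qquad\text{for all }\vp\ge0.
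\]
By the equation for $z_n$, the associated bilinear form satisfies $q_n(w_n,z_n-w_n)=-\|z_n-w_n\|_{\la_1}^2$. Since also $q_n(\vp)\le\|\vp\|_{\la_1}^2$, we get $q_n(z_n)\le-\|z_n-w_n\|_{\la_1}^2$.

Take $\vp=t_1(z_n)z_n\in\N_1$, and recall that $t_1(z_n)\ge r_0/\|z_n\|_{\la_1}$. Using the boundedness of $(w_n)$ and \eqref{hardy},
\[
J_1(w_n)-E_1\ge\frac{r_0^2}2\,\frac{\|z_n-w_n\|_{\la_1}^2}{\|z_n\|_{\la_1}^2}\ge c\min\{1,\|z_n-w_n\|_{\la_1}^2\}\ge c|A_n|.
\]
This is a contradiction for large $n$.
\end{proof}

Now let $\la_2\ge0$ and $v\in\N_2$. By \eqref{moser},
\begin{equation}\label{small}
J_2(v)\ge J_2\Big(\frac{\sqrt{4\pi}\,v}{\|\na v\|_2}\Big)\ge2\pi-\frac{C_0\mu_2}2|\{v>0\}|.
\end{equation}
Assume that $C_0\mu_2<2c_1$ and $C_0\mu_2|\Omega|<2(2\pi-E_1)$. The second condition and \eqref{small} give $E_2>E_1$. If $u\in\N_1$, $v\in\N_2$ and $uv=0$, then Lemma \ref{area} and \eqref{small} give
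\[
J_1(u)+J_2(v)\ge E_1+2\pi+\Big(c_1-\frac{C_0\mu_2}2\Big)|\{v>0\}|>E_1+2\pi.
\]
In view of Lemma \ref{moserfn}, $c_\infty=E_1+2\pi$, and this infimum is not attained. Hence (a) is impossible. Since $E_1<E_2$, the component that concentrates in (b) is the second one.\qed

\end{document}
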